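\documentclass[letterpaper,onecolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Rotational transport via minimum dissipation in vibrated disk and sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the steady rotation of the grains in a vibrated packing can be derived from the equations of motion when the friction coefficient $\mu$ is small. For Coulomb or Cundall-Strack contacts, the angular velocities approach the minimum of a convex function, the frictional power averaged over a cycle of the frictionless vibration. For disks driven at relative acceleration $\Gamma$, with $\mu\ll\Gamma\ll1$, a unique periodic state is reached, with long-time angular velocities $\bar\omega_i=\Gamma^2[\Omega_i+O(\Gamma+\sqrt{\mu/\Gamma})]$. The coefficients $\Omega_i$ solve an explicit linear system on the contact network and do not depend on $\mu$. This proves, in that regime, the reported $\Gamma^4$ law for the mean squared rotational velocity, and gives the speed and sense of each disk. In an isostatic packing of stiff disks with generic contact constants, every disk rotates. In the corresponding sphere packings, every sphere rotates or touches one that does.
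\end{abstract}

\maketitle

Dry friction, when combined with vibration, is a common way of moving things. Conveyors, part feeders and bolts that work loose all turn an oscillation of zero mean into a steady drift~\cite{Blekhman}. Like other ratchets~\cite{Reimann}, they need dissipation and a broken spatial symmetry. When there is a single body and the asymmetry is built in, the drift can often be calculated by requiring that friction average to zero over a cycle~\cite{Blekhman,Buguin,Vose}.

Much less is understood when the asymmetry comes from disorder and many bodies drift at once. Moukarzel, Peraza-Mues and Carvente~\cite{MPC} found that the disks of a vertically vibrated packing rotate steadily, each with its own mean angular velocity $\bar\omega_i$. While contacts stay closed, the average over disks behaves as $\langle\bar\omega^2\rangle\propto\Gamma^4$, where $\Gamma$ is the peak acceleration of the floor in units of gravity. They supported this exponent with an energy balance, which takes the existence of rotation for granted and does not predict any individual $\bar\omega_i$. They also expected spheres to rotate, and Plati and Puglisi~\cite{Plati} later saw this in simulations.

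The closest analytical work is that of Peraza-Mues and Moukarzel~\cite{PM}. They treated one disk on two vibrating supports by assuming that contacts always slide and setting the mean torque to zero, and we build on that picture. Minimum-power principles are known for quasistatic sliding~\cite{Peshkin} and for driven bearings of disks~\cite{Bearings}. Convergence to a periodic gait has been proved for frictional crawlers~\cite{Gidoni}. A different source of drift, the path dependence of the tangential spring, was identified in Ref.~\cite{McNamara}. To our knowledge, the rotational velocities of a packing have not been derived before.

Here such a derivation is given for any number of grains, with their inertia and mutual coupling retained. Permanent sliding is proved instead of assumed. The restriction is that friction must be weak compared with the drive. Proofs are collected in three Auxiliary Documents that follow the main text.

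\section*{Methods}

We consider $N$ disks or spheres with radii $R_i$, centers $x$, angular velocities $\omega$, mass matrix $M$ and inertia matrix $I$. The floor oscillates vertically with angular frequency $\nu$. In its frame, the vector $F$ of weights is multiplied by $1+\Gamma\cos\nu t$.

A contact $c$ between grains $i$ and $j$ has unit normal $\be_c$, pointing from $i$ to $j$, and overlap $\delta_c$. It opens at the rate $A_c\dot x=\be_c\cdot(\dot x_j-\dot x_i)$ and slips with velocity
\begin{equation}
s_c=v_c+B_c\omega,\qquad v_c=T_c\dot x+\Gamma\,\re(U_ce^{\ii\nu t}).
\end{equation}
For disks, $T_c\dot x=(J\be_c)\cdot(\dot x_i-\dot x_j)$ and $B_c\omega=R_i\omega_i+R_j\omega_j$, where $J$ is a counterclockwise quarter turn. For spheres, $T_c\dot x=\Pi_c(\dot x_i-\dot x_j)$ and $B_c\omega=(R_i\omega_i+R_j\omega_j)\times\be_c$, where $\Pi_c$ projects onto the contact plane. At a wall the terms in $j$ are dropped. The amplitude $U_c$ describes vertical side walls fixed to the ground, as in Ref.~\cite{MPC}. It vanishes at all other contacts, and everywhere if the container is shaken as a whole. Stacking the rows gives matrices $A$, $T$ and $B$.

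With normal forces $n_c(\delta_c,\dot\delta_c)\ge0$ and tangential forces $-\mu\zeta_c$, Newton's equations are
\begin{equation}
M\ddot x=(1+\Gamma\cos\nu t)F+A^{\top}n-\mu T^{\top}\zeta,\qquad I\dot\omega=-\mu B^{\top}\zeta .
\label{eq:newton}
\end{equation}
In the Cundall-Strack model~\cite{CS}, an elastic skin of stiffness $k_t$ is stretched by $\eta\zeta_c$, where $\eta=\mu/k_t$. The skin slips, along $\zeta_c$, only when $|\zeta_c|=n_c$. In Moreau's form~\cite{Moreau} this reads
\begin{equation}
|\zeta_c|\le n_c,\qquad(\zeta_c-\phi)\cdot(s_c-\eta\dot\zeta_c)\ge0\quad\text{for all }|\phi|\le n_c .
\label{eq:fric}
\end{equation}
We fix $0<k_t\le\infty$. The case $\eta=0$ is Coulomb's law. For spheres the skin may also be turned with the contact, at a rate $O(1+|\omega|)$. A motion is any solution with $\dot x$, $\omega$ and $\eta\zeta$ absolutely continuous. Results 1 and 2 need only that $T$ be a smooth function of $x$, so they also cover the corrected tangential spring of Refs.~\cite{McNamara,PM}.

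Results 3 and 4 concern the \emph{small-overlap model}. In it the contact normals are frozen and $n_c=k_c\delta_c+\gamma_c\dot\delta_c$, with $k_c,\gamma_c>0$. Without friction, and while contacts stay loaded, its steady response is exactly harmonic. With $Z=\mathrm{diag}(k_c+\ii\nu\gamma_c)$, the complex amplitudes per unit $\Gamma$ of the displacements, normal forces and slip velocities are
\begin{equation}
Y=(A^{\top}ZA-\nu^2M)^{-1}F,\qquad G=-ZAY,\qquad V=\ii\nu TY+U.
\label{eq:lin}
\end{equation}
The static loads $f_c>0$ satisfy $A^{\top}f=-F$. We call a packing isostatic if $A$ is square and invertible, so that it has $2N$ contacts for disks and $3N$ for spheres~\cite{Iso}. This is the contact number found at low drive in Ref.~\cite{MPC}. Overlines denote time averages and asterisks complex conjugates.

\section*{Results}

When $\mu$ is small, friction hardly disturbs the motion of the centers, but it remains the only source of torque. Suppose that the frictionless packing has an exponentially stable periodic motion, near which the normal forces are Lipschitz. Let $n_c^0$, $v_c^0$ and $B_c^0$ be evaluated on it. If the grains were made to spin at constant rates $\omega$, sliding would dissipate the mean power $\mu D(\omega)$, where
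\begin{equation}
D(\omega)=\sum_c\overline{\,n_c^0\,|v_c^0+B_c^0\omega|\,}.
\label{eq:D}
\end{equation}
This function is convex. We assume that it tends to infinity with $|\omega|$. For disks this is automatic: each disk is linked to a wall by a chain of loaded contacts, so $B\omega=0$ on these contacts forces $\omega=0$. Let $S$ be the set of minimizers of $D$.

\medskip\noindent\textbf{Result 1.} \emph{For every $\rho>0$ and all sufficiently small $\mu>0$, every motion whose centers start near the frictionless periodic motion has $\omega(t)$ within distance $\rho$ of $S$ at all late times. The initial angular velocities are arbitrary.}\medskip

The proof (Auxiliary Document 1) holds for disks and spheres, does not need $\Gamma$ to be small, and allows contacts to open. The limiting velocities are independent of $\mu$, $k_t$ and $I$. For disks in the small-overlap model, with all contacts loaded and all $V_c\neq0$, the averages are elementary and $\nabla D=0$ becomes
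\begin{equation}
\sum_cB_c^{\top}\Big[f_c\arcsin z_c+\Gamma\,\frac{\re(G_cV_c^*)}{|V_c|}\sqrt{1-z_c^2}\Big]=0,\qquad z_c=\frac{B_c\omega}{\Gamma|V_c|},
\label{eq:finite}
\end{equation}
with $z_c$ clipped to $[-1,1]$. The second term drives the rotation. A contact that is pressed harder while it slips forward than while it slips back exerts a net torque.

We now turn to disks at low drive, keeping the full geometry. Take a static frictionless packing that is exponentially stable in linear approximation, with loads $f_c>0$ on all touching pairs and a normal force law that is smooth near them. Its frictionless periodic response has the expansion
\begin{equation}
n_c^0=f_c+\Gamma\,\re(G_ce^{\ii\nu t})+O(\Gamma^2),\qquad v_c^0=\Gamma\,\re(V_ce^{\ii\nu t})+\Gamma^2v_c^{(2)}(t)+O(\Gamma^3).
\end{equation}
Assume that all $V_c\ne0$. Since $v_c^{(2)}$ has period $\pi/\nu$, it takes the same value $q_c$ at all zeros of $\re(V_ce^{\ii\nu t})$. Define
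\begin{equation}
W=\mathrm{diag}\Big(\frac{f_c}{|V_c|}\Big),\qquad\sigma_c=q_c+\frac{\re(G_cV_c^*)}{f_c},\qquad\Omega=-(B^{\top}WB)^{-1}B^{\top}W\sigma .
\label{eq:Omega}
\end{equation}

\noindent\textbf{Result 2.} \emph{There are constants $c_0,C>0$ such that the following holds for $\Gamma\le c_0$ and $0<\mu\le c_0\Gamma$. For all motions that start near the static packing, with any initial angular velocities, $x(t)$ and $\omega(t)$ converge exponentially to the same periodic functions. The long-time angular velocities satisfy}
\begin{equation}
|\bar\omega-\Gamma^2\Omega|\le C\,\Gamma^2\big(\Gamma+\sqrt{\mu/\Gamma}\,\big).
\label{eq:main}
\end{equation}

This is proved in Auxiliary Document 2. Whenever $\Omega\neq0$, it gives $\langle\bar\omega^2\rangle\simeq\Gamma^4\langle\Omega^2\rangle$ with an explicit prefactor. Only $\mu/\Gamma$ has to be small. The torques responsible for the drift are of order $\mu\Gamma$, and the larger frictional effects cancel between the two halves of the cycle.

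The vector $\Omega$ minimizes $\sum_cW_c(R_i\Omega_i+R_j\Omega_j+\sigma_c)^2$. The packing thus acts as a frustrated train of gears, in which each contact would by itself creep at the velocity $-\Gamma^2\sigma_c$. Because the periodic state is unique, mirror-image disks in a symmetric packing rotate at opposite rates.

It remains to show that $\Omega$ does not vanish. In the small-overlap model $q_c=0$, and Eqs.~(\ref{eq:lin}) and (\ref{eq:Omega}) give $\Omega$ by linear algebra. Consider one disk of mass $m$ and radius $R$ on two perpendicular supports, with $\be_2=J\be_1$, $U=0$ and equal contact constants $k,\gamma$. Then $G_c=Zf_c/(Z-m\nu^2)$ and $(V_1,V_2)=\ii\nu(f_2,-f_1)/(Z-m\nu^2)$, so that
\begin{equation}
R\,\Omega=\frac{\gamma\nu^2}{(k-m\nu^2)^2+\gamma^2\nu^2}\;\frac{f_1f_2(f_2-f_1)}{f_1^2+f_2^2}.
\end{equation}
Both damping and unequal loads are needed. For whole packings we have the following (Auxiliary Document 3).

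\medskip\noindent\textbf{Result 3.} \emph{Take any isostatic disk packing in the small-overlap model, with $U=0$.}

\emph{(a) For all contact constants $(k_c,\gamma_c)$ outside a set of zero measure, all $V_c\ne0$ and $\Omega_i\ne0$ for every disk $i$.}

\emph{(b) Let all contacts have the same $k$ and $\gamma$, and suppose that the tangential displacements $\xi=T(kA^{\top}A)^{-1}F$ caused by static gravity are nonzero. Then, as $\nu\to0$,}
\begin{equation}
\Omega=-\frac{\gamma\nu^2}{k}\Big[B^{\top}\mathrm{diag}\Big(\frac{f_c}{|\xi_c|}\Big)B\Big]^{-1}\sum_cB_c^{\top}f_c\,\sgn\,\xi_c+O(\nu^4).
\label{eq:slow}
\end{equation}

By (a) and Result 2, every disk rotates once $\Gamma$ and $\mu/\Gamma$ are small. The leading term in (b) is nonzero as soon as $\sum_{c\ni i}f_c\,\sgn\,\xi_c\ne0$ for one disk. A single disk with just two contacts, unequally loaded, is enough. The terms neglected in the small-overlap model vanish, relative to those kept, when the weights and hence the overlaps are scaled to zero. A nonzero $\Omega_i$ therefore remains nonzero in the full geometry for small enough overlaps.

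For spheres, the frictionless slip velocity per unit drive, $v_c^{(1)}=\re(V_ce^{\ii\nu t})$, traces an ellipse in the contact plane. With $\hat v_c=v_c^{(1)}/|v_c^{(1)}|$, define the matrices $W_c$ and the vector $\mathcal T$ by
\begin{equation}
W_c=f_c\,\overline{(\Pi_c-\hat v_c\hat v_c^{\top})/|v_c^{(1)}|},\qquad\mathcal T=\sum_cB_c^{\top}\,\overline{\re(G_ce^{\ii\nu t})\,\hat v_c}.
\end{equation}

\noindent\textbf{Result 4.} \emph{Take any isostatic sphere packing in the small-overlap model, with $U=0$ and $B$ injective. For all contact constants outside a set of zero measure, and every $\Gamma$ with $0<\Gamma<\min_cf_c/|G_c|$, the function $D$ has a unique minimizer $\hat\omega$. Every sphere has $\hat\omega_i\ne0$ or touches a sphere with $\hat\omega_j\ne0$. As $\Gamma\to0$,}
\begin{equation}
\hat\omega=-\Gamma^2\Big(\sum_cB_c^{\top}W_cB_c\Big)^{-1}\mathcal T+O(\Gamma^3),\qquad\mathcal T\ne0 .
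\label{eq:spheres}
\end{equation}

Together with Result 1, this proves persistent rotation of weakly frictional spheres at any drive that keeps the contacts loaded.

The exponent in Eq.~(\ref{eq:main}) is that of Ref.~\cite{MPC}, but its origin here is different. The energy balance proposed there equates an injected power of order $\Gamma^2$ with a loss proportional to $\mu|\bar\omega|$. In our regime the frictional loss is $(2/\pi)\mu\Gamma\sum_cf_c|V_c|$ to leading order, and nearly all of it is spent on back-and-forth slip. Accordingly $\bar\omega$ has a finite limit as $\mu\to0$, whereas that balance would give $\bar\omega\propto1/\mu$ at fixed injected power. Varying $\mu$ would distinguish the two mechanisms.

Some restriction on $\mu/\Gamma$ is unavoidable. In the small-overlap model with $U=0$ and finite $k_t$, the harmonic no-slip response has tangential forces of order $\Gamma$. For $\Gamma\ll\mu$ it obeys the friction bound and carries no mean rotation, as in frictional shakedown~\cite{Klarbring}. Our constants depend on the packing and have not been estimated, and the experiments of Ref.~\cite{MPC}, with $\mu\approx0.5$, lie outside the range that is proved. In the bouncing regime Result 1 applies only if a stable periodic frictionless motion exists, which we have not shown.

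In summary, a weakly frictional vibrated packing selects the angular velocities that minimize its mean frictional power. For disks at low drive this yields a unique steady state, the $\Gamma^4$ law with its prefactor, and generically a nonzero velocity for each disk. The same principle makes sphere packings rotate.

\section*{Auxiliary Document 1: Minimum dissipation}

Friction adds to the equation for $x$ a force bounded by $C\mu$, whatever $\omega$ is. Choose a multiple of the period over which the frictionless flow halves small distances to the periodic motion. By Gronwall's inequality, the true flow then maps a small distance $d$ to at most $d/2+C\mu$. At late times, therefore, $n_c$, $v_c$ and $B_c$ have bounded time derivatives and lie within $\theta=O(\mu)$ of $n_c^0$, $v_c^0$ and $B_c^0$. The rest of the proof uses only this property, Eq.~(\ref{eq:fric}) and the equation for $\omega$, with $\theta$, $\mu$ and $\eta$ small.

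Use the norm $\|\omega\|^2=\omega^{\top}I\omega$. Consider one period, of length $P$, starting from $\omega_0$, and put $\lambda=1+\|\omega_0\|$. During this period $\omega=\omega_0+O(\mu)$ and $\dot s_c=O(\lambda)$. We claim that
\begin{equation}
\int\zeta_c\cdot s_c\,dt\ge\int n_c|s_c|\,dt-C\lambda\sqrt\eta .
\label{eq:skin}
\end{equation}
For $\eta=0$ this is Coulomb's law. For $\eta>0$, take $\phi=n_cs_c/\sqrt{|s_c|^2+\eta}$ in Eq.~(\ref{eq:fric}), which gives
\begin{equation}
\zeta_c\cdot s_c\ge\phi\cdot s_c+\frac\eta2\frac{d}{dt}|\zeta_c-\phi|^2+\eta(\zeta_c-\phi)\cdot\dot\phi .
\end{equation}
Here $\phi\cdot s_c\ge n_c(|s_c|-\sqrt\eta)$ and $\dot\phi=O(\lambda/\sqrt\eta)$, while $\zeta_c$ and $\phi$ are bounded. Integration proves the claim. Turning the skin of a sphere adds only $O(\eta\lambda)$.

Let $\hat\omega$ be the point of $S$ nearest to $\omega_0$, and let $\hat s_c=v_c+B_c\hat\omega$. Then
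\begin{equation}
\frac12\frac{d}{dt}\|\omega-\hat\omega\|^2=-\mu\sum_c\zeta_c\cdot(s_c-\hat s_c)\le-\mu\sum_c\big(\zeta_c\cdot s_c-n_c|\hat s_c|\big).
\end{equation}
By Eq.~(\ref{eq:skin}), the change of $\frac12\mathrm{dist}(\omega,S)^2$ over the period is at most
\begin{equation}
-\mu P\big[D(\omega_0)-\min D-C\lambda(\theta+\mu+\sqrt\eta)\big].
\end{equation}
A convex function that tends to infinity grows at least linearly. Hence $(D(\omega_0)-\min D)/\lambda$ has a positive lower bound where $\mathrm{dist}(\omega_0,S)\ge\rho/2$. For small $\theta$, $\mu$ and $\eta$, the squared distance thus drops by at least a fixed amount in every period that starts in this region. In any one period the distance changes by $O(\mu)$. It therefore ends up, and stays, below $\rho$. This proves Result 1.

\section*{Auxiliary Document 2: The quadratic law}

Set $\nu=1$ and $\epsilon=\mu/\Gamma$. Let $x_0$ be the static packing, $u=(x-x_0,\dot x)/\Gamma$ and $w=\omega/\Gamma$, and measure slip velocities in units of $\Gamma$. The equations become
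\begin{equation}
\dot u=\Lambda u+\mathcal F\cos t+\Gamma Q(u,\Gamma)+\epsilon H(\Gamma u)\zeta,\qquad I\dot w=-\epsilon B^{\top}\zeta,
\label{eq:scaled}
\end{equation}
together with Eq.~(\ref{eq:fric}), in which now $\eta=\epsilon/k_t$. The matrix $\Lambda$ is stable, $Q$ and $H$ are smooth, and $Q(u,0)$ is quadratic in $u$. Let $u^{(1)}$ and $u^{(2)}$ be the periodic solutions of $\dot u^{(1)}=\Lambda u^{(1)}+\mathcal F\cos t$ and $\dot u^{(2)}=\Lambda u^{(2)}+Q(u^{(1)},0)$. Write $n_c^{(1)}=\re(G_ce^{\ii t})$ and $v_c^{(1)}=\re(V_ce^{\ii t})$.

If $(u,w,\zeta)(t)$ is a solution, then $-(u,w,\zeta)(t+\pi)$ solves the same equations with $\Gamma$ replaced by $-\Gamma$, at fixed $\epsilon$. We will obtain the drift by comparing these two solutions.

\medskip\emph{Contacts slide except near reversals.} After a transient, $u-u^{(1)}$ and its derivative are $O(\Gamma+\epsilon)$. The argument of Auxiliary Document 1 applies, with $\epsilon$ in place of $\mu$ and $D(w)=\sum_cf_c\overline{|v_c^{(1)}+B_cw|}$. Each term of this $D$ is smallest only at $B_cw=0$, so $S=\{0\}$. Thus eventually $|w|\le\beta$, where $\beta\to0$ as $\Gamma,\epsilon\to0$. Dropping the index $c$,
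\begin{equation}
s=v^{(1)}+O(\Gamma+\epsilon+\beta),\quad\dot s=\dot v^{(1)}+O(\Gamma+\epsilon),\quad n=f+O(\Gamma),\quad\dot n=O(\Gamma).
\label{eq:apriori}
\end{equation}
Put $\ell=K(\sqrt\epsilon+\Gamma+\beta)$. The constant $K$ is chosen large, and then $\Gamma$ and $\epsilon$ so small that $\ell$ is small. We call the interval $|t-t_0|\le\ell$ around a zero $t_0$ of $v^{(1)}$ a window.

Consider a half-cycle with $v^{(1)}>0$. Farther than $\ell/4$ from its ends, $s\ge|V|\ell/8>\eta|\dot n|$. By Eq.~(\ref{eq:fric}), $\eta\dot\zeta\ge s$ as long as $\zeta<n$. So $\zeta$ reaches $n$ within a time $O(\eta/\ell)\le\ell/4$ and stays there. The other half-cycle is symmetric. Hence
\begin{equation}
\zeta=n\,\sgn\,v^{(1)}\quad\text{farther than $\ell/2$ from the zeros of }v^{(1)}.
\label{eq:slide}
\end{equation}

\emph{Comparison inside a window.} Let $\zeta_1,\zeta_2$ obey Eq.~(\ref{eq:fric}) with $s_1\le s_2$ and $|n_1-n_2|\le\alpha$. If $\zeta_1\le\zeta_2+\alpha$ initially, this remains true. Indeed, wherever it fails, $\zeta_1>-n_1$ and $\zeta_2<n_2$. Then $\eta\dot\zeta_1\le s_1\le s_2\le\eta\dot\zeta_2$, so for $\eta>0$ the difference cannot grow. For $\eta=0$ the inequality follows from $\zeta=n\,\sgn\,s$, as the slips used below vanish only once per window.

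Now take two solutions, unprimed and primed, that satisfy Eq.~(\ref{eq:apriori}), and denote their difference by $\Delta$. In and near a window where $v^{(1)}$ increases, $\dot s'=|V|+O(\ell)$. If $h_-\le\Delta s\le h_+$ in the window, then
\begin{equation}
s'(t+\tau_-)\le s(t)\le s'(t+\tau_+),\qquad\tau_\pm=h_\pm/|V|+O(\ell|h_\pm|).
\end{equation}
We only use $h_\pm=O(\Gamma+\epsilon+\beta)$, so $|\tau_\pm|\le\ell/2$ for large $K$. By Eq.~(\ref{eq:slide}), all the forces involved enter the window on their lower bounds. The comparison principle gives
\begin{equation}
\zeta'(t+\tau_-)-\alpha\le\zeta(t)\le\zeta'(t+\tau_+)+\alpha,\qquad\alpha=\sup|\Delta n|+O(\Gamma\max|\tau_\pm|).
\label{eq:sandwich}
\end{equation}
Equation~(\ref{eq:slide}) also shows that the integral of $\zeta'(t+\tau)-\zeta'(t)$ over the window is $2f\tau[1+O(\Gamma)]$.

Two estimates follow. First take $h_\pm=\pm\sup|\Delta s|$. Then $\zeta'(t)$ also lies between the two bounds in Eq.~(\ref{eq:sandwich}), so
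\begin{equation}
\int_{\rm window}|\Delta\zeta|\,dt=O(\sup|\Delta s|+\sup|\Delta n|).
\label{eq:lip}
\end{equation}
Second, if $|\Delta s-h|\le h_1$ in the window, with $h$ constant, integrating Eq.~(\ref{eq:sandwich}) gives
\begin{equation}
\int_{\rm window}\Delta\zeta\,dt=\frac{2f}{|V|}\,h+O(h_1+\ell|h|+\ell\sup|\Delta n|).
\label{eq:impulse}
\end{equation}
Both estimates also hold where $v^{(1)}$ decreases, as is seen by changing the signs of $s$ and $\zeta$.

\medskip\emph{One period.} Let the two solutions have the same $\epsilon$, and drives $\Gamma$ and $\Gamma-\chi$, with $\chi=0$ or $\chi=2\Gamma$. Put $r=\Delta u-\chi u^{(2)}$. Subtracting the equations,
\begin{align}
\dot r&=\Lambda r+O\big(\Gamma|r|+(\Gamma+\epsilon)\chi+\epsilon|\Delta\zeta|\big),\label{eq:r}\\
\Delta n_c&=\chi n_c^{(1)}+O\big(\Gamma|r|+(\Gamma+\epsilon)\chi\big),\\
\Delta s_c&=B_c\Delta w+\chi v_c^{(2)}+O\big(|r|+(\Gamma+\epsilon)\chi\big).
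\end{align}
Choose times $t_m=t_*+2\pi m$ that lie outside all windows. Let $a_m=|r(t_m)|$, in a norm in which $e^{2\pi\Lambda}$ contracts by a factor $\kappa<1$. Let $b_m=\|\Delta w(t_m)-\chi\Omega\|$ and $d_m=a_m+b_m+\chi$.

On $[t_m,t_{m+1}]$, Gronwall's inequality bounds $r$ and $\Delta w$ by $C(d_m+\epsilon\int|\Delta\zeta|)$. Equations~(\ref{eq:slide}) and (\ref{eq:lip}) bound $\int|\Delta\zeta|$ by $C(\sup|r|+\sup|\Delta w|+\chi)$. For small $\epsilon$ it follows that $\int|\Delta\zeta|=O(d_m)$. Consequently $r=O(a_m+\ell d_m)$, and $\Delta w$ varies by $O(\epsilon d_m)$. In each of the two windows of contact $c$ we then have
\begin{equation}
\Delta s_c=B_c\Delta w(t_m)+\chi q_c+O(a_m+\ell d_m),
\end{equation}
and Eq.~(\ref{eq:impulse}) applies. Outside the windows $\Delta\zeta_c=\Delta n_c\,\sgn\,v_c^{(1)}$. Since $\int_0^{2\pi}n_c^{(1)}\sgn\,v_c^{(1)}dt=4\,\re(G_cV_c^*)/|V_c|$, the total is
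\begin{equation}
\int_{t_m}^{t_{m+1}}\Delta\zeta_c\,dt=4W_c\big[B_c\Delta w(t_m)+\chi\sigma_c\big]+O(a_m+\ell d_m).
\end{equation}
By the definition of $\Omega$, one period thus multiplies $\Delta w-\chi\Omega$ by $1-4\epsilon I^{-1}B^{\top}WB$, up to an error $O(\epsilon a_m+\epsilon\ell d_m)$. The matrix $I^{-1}B^{\top}WB$ is self-adjoint and positive definite for the norm $\|\cdot\|$. Using also Eq.~(\ref{eq:r}), we find for some $c_1>0$
\begin{align}
a_{m+1}&\le\kappa a_m+C(\Gamma+\epsilon)(a_m+\chi)+C\epsilon b_m,\label{eq:a}\\
b_{m+1}&\le(1-c_1\epsilon)b_m+C\epsilon(a_m+\ell b_m+\ell\chi).
\end{align}
For small $\Gamma$ and $\epsilon$, the combination $E_m=b_m+4C\epsilon a_m/(1-\kappa)$ therefore obeys
\begin{equation}
E_{m+1}\le(1-c_1\epsilon/2)E_m+C'\epsilon\ell\chi .
\label{eq:E}
\end{equation}

\emph{Long times.} With $\chi=0$, Eq.~(\ref{eq:E}) shows that any two solutions approach each other exponentially. Applied to a solution and its translate by $2\pi$, it shows that the common limit is periodic.

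With $\chi=2\Gamma$, take $-(u,w,\zeta)(t+\pi)$ as the primed solution. At late times Eq.~(\ref{eq:E}) gives $b_m=O(\Gamma\ell)$, and Eq.~(\ref{eq:a}) then gives $a_m=O(\Gamma\ell)$. Hence
\begin{equation}
w(t)+w(t+\pi)=2\Gamma\Omega+O(\Gamma\ell).
\label{eq:even}
\end{equation}
Since $\dot w=O(\epsilon)$, this implies $w=O(\Gamma+\epsilon)$. We may therefore repeat the argument with $\beta=O(\Gamma+\epsilon)$, so that $\ell=O(\Gamma+\sqrt\epsilon)$. Averaging Eq.~(\ref{eq:even}) over time and multiplying by $\Gamma/2$ gives Eq.~(\ref{eq:main}). This proves Result 2.

\section*{Auxiliary Document 3: Rotation is generic}

For an isostatic packing, $f=-(A^{\top})^{-1}F$ does not depend on the contact constants, and Eq.~(\ref{eq:lin}) can be inverted:
\begin{equation}
G=f-\nu^2(A^{\top})^{-1}MY,\qquad Z_c=-G_c/(AY)_c .
\label{eq:inv}
\end{equation}
Each $(AY)_c$ is a rational function of $Z$ that behaves as $-f_c/Z_c$ when $Z$ is scaled to infinity. It thus vanishes only on a null set. Off this set, Eq.~(\ref{eq:inv}) recovers $Z$ smoothly from $Y$, and smooth maps between spaces of equal dimension take null sets to null sets. It is therefore enough to prove Results 3(a) and 4 for almost all complex $Y$, with $G$ given by Eq.~(\ref{eq:inv}). We use the fact that a real-analytic function on a connected open set vanishes either identically or on a null set.

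\medskip\emph{Disks.} Letting $J$ act on each disk, $T=AJ$. So $T$ is invertible, and $V=\ii\nu TY$ can serve as the independent variable. The set where all $V_c\ne0$ is connected and has full measure, and $\Omega$ is real-analytic on it. Let $\mathbf 1=(1,\dots,1)$ and take $V_c=\rho e^{\ii\psi_c}$ with $\cos\psi_c=\alpha B_c\mathbf 1$, where $\alpha>0$ is small and fixed. As $\rho\to0$, we have $G=f+O(\rho)$, $W=\mathrm{diag}(f_c)/\rho$ and $\sigma=\rho\alpha B\mathbf 1+O(\rho^2)$. Then $\Omega=-\rho\alpha\mathbf 1+O(\rho^2)$. No component of $\Omega$ vanishes identically, which proves Result 3(a).

For identical contacts, expanding Eqs.~(\ref{eq:lin}) and (\ref{eq:inv}) in $\nu$ gives $\re\,G=f+O(\nu^2)$, $\mathrm{Im}\,G=O(\nu^3)$, $\re\,V=\nu^2(\gamma/k)\xi+O(\nu^4)$ and $\mathrm{Im}\,V=\nu\xi+O(\nu^3)$. So $\sigma=\nu^2(\gamma/k)\xi+O(\nu^4)$ and $\nu W_c=f_c/|\xi_c|+O(\nu^2)$. Substitution in Eq.~(\ref{eq:Omega}) proves Result 3(b).

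\medskip\emph{Spheres.} Write $\ii\nu Y=p+\ii p'$ with $p,p'$ real, so that $v_c^{(1)}=T_c(p\cos\nu t-p'\sin\nu t)$. Let $\mathcal O$ be the open set where $T_cp$ and $T_cp'$ are linearly independent for every $c$. It has full measure, since each $T_c$ maps onto its contact plane. On $\mathcal O$ the slip velocities never vanish, and $\mathcal T$ is real-analytic.

Suppose that the block $\mathcal T_i$ belonging to sphere $i$ vanishes on a connected component of $\mathcal O$. This component is invariant under $(p,p')\mapsto(\rho p,\rho\lambda p')$ for $\rho,\lambda>0$. Let $\rho\to0$ and then $\lambda\to0$. Then $G\to f$ and $\hat v_c\to\sgn(\cos\nu t)\,T_cp/|T_cp|$. With all normals pointing away from $i$, we obtain
\begin{equation}
\sum_{c\ni i}f_c\,\be_c\times\frac{T_cp}{|T_cp|}=0
\label{eq:sum}
\end{equation}
on an open set of $p$. The left side is analytic outside finitely many subspaces of codimension two. Their complement is connected, so Eq.~(\ref{eq:sum}) holds throughout it.

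Setting $p_j=0$ for $j\ne i$ gives $\sum_{c\ni i}f_c\,\be_c\times p_i/|\be_c\times p_i|=0$. When $p_i$ crosses the direction $\be_c$, term $c$ reverses. Only a diametrically opposite contact with the same load can cancel this jump. If all contacts of sphere $i$ were paired in this way, they could not carry its weight. This contradiction shows that, for almost all $Y$, $\mathcal T_i\ne0$ for every $i$.

Fix such a $Y$, and $\Gamma<\min_cf_c/|G_c|$. All normal forces are then positive, and so are the overlaps, because $|Z_c|\ge k_c$. A nondegenerate ellipse is not contained in a line, so each term of $D$ is strictly convex in $B_c\omega$. Since $B$ is injective, $D$ has a unique minimizer $\hat\omega$. As $\overline{\hat v_c}=0$, we have $\nabla D(0)=\Gamma\mathcal T$. The derivative of $D$ with respect to $\omega_i$ involves only sphere $i$ and its neighbors. If $\hat\omega$ vanished on all of them, this derivative would equal $\Gamma\mathcal T_i\ne0$ at the minimum, which is impossible.

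Finally, $D(\Gamma w)/\Gamma$ is a smooth function of $(w,\Gamma)$ near the origin. Its gradient in $w$ is
\begin{equation}
\sum_cB_c^{\top}W_cB_c\,w+\Gamma\mathcal T+O(|w|^2+\Gamma|w|).
\end{equation}
Each $W_c$ is positive definite on its contact plane, so the implicit function theorem gives Eq.~(\ref{eq:spheres}). This proves Result 4.

\end{document}
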